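\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rems}[thm]{Remarks}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\hf}{\mathfrak h}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{{T_{\mathrm c}}}
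\newcommand{\Dc}{D_{\mathrm c}}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\FF}{\mathcal F^{\mathrm{BCS}}_{h,T}}
\newcommand{\FB}{F^{\mathrm{BCS}}}
\newcommand{\EF}{\mathcal E^{\mathrm{GL}}_D}
\newcommand{\EG}{E^{\mathrm{GL}}(D)}
\newcommand{\Hm}{H_{\mathrm{mag}}}
\newcommand{\Lm}{L^2_{\mathrm{mag}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A Short Derivation of Ginzburg--Landau Theory\\ and the BCS Critical Temperature Shift\\ in Weak Periodic External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deuchert, Hainzl, and Maier derived the Ginzburg--Landau functional and the shift of the critical temperature from BCS theory in weak periodic fields with nonzero magnetic flux. We give a short and self-contained proof of both results, which needs no estimates for resolvent kernels and reduces the relative error from $h^{1/6}$ to $h$. The spectral assumption on the interaction is imposed on all of $L^2(\R^3)$, which is how the original proof uses it. An appendix shows that the theorem fails if it is imposed on even functions only.
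\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}

Superconductivity is described on two levels. The theory of Ginzburg and Landau (GL) \cite{GL} uses one complex order parameter that varies over macroscopic distances, while that of Bardeen, Cooper, and Schrieffer (BCS) \cite{BCS} starts from pairs of fermions. Gor'kov \cite{Gorkov} explained why the first should follow from the second near the critical temperature.

Frank, Hainzl, Seiringer, and Solovej made this a theorem \cite{FHSS12} and then computed how the fields move the critical temperature \cite{FHSS16}. Their vector potential is periodic and carries no net flux. For a constant magnetic field, the linearized problem was solved by Frank, Hainzl, and Langmann \cite{FHL} and the nonlinear one by Deuchert, Hainzl, and Maier \cite{DHM1}. The latter authors reached general periodic fields in \cite{DHM2}. Their proof has three long parts: an expansion of Gibbs states by means of pointwise bounds on magnetic resolvent kernels (the phase approximation), a gauge-invariant perturbation theory for a one-body operator, and the a priori estimates of \cite{DHM1}. We know of no other proof. The recent work \cite{FHO} on critical points concerns systems without fields.

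This article proves the two theorems of \cite{DHM2} and replaces each of the three parts by a short argument. Only textbook results are used without proof.

\subsection{Gauge-periodic samples and the BCS functional}

For $0<h\le1$ consider the lattice $\mathcal L_h=\sqrt{2\pi}\,h^{-1}\mathbb Z^3$ with cell $Q_h=[0,\sqrt{2\pi}\,h^{-1}]^3$. Let $\mu\in\R$ and $\Ab(x)=\frac12e_3\wedge x+A(x)$.

\begin{asmp}\label{as:V}
The potentials $W\in W^{1,\infty}(\R^3;\R)$ and $A\in W^{2,\infty}(\R^3;\R^3)$ are $\mathcal L_1$-periodic. The interaction $V$ is real and radial, and $(1+|\cdot|^2)V$ is bounded.
\end{asmp}

The one-particle Hamiltonian
\[
\hf=(-i\nabla+h\Ab(hx))^2+h^2W(hx)-\mu
\]
commutes with the magnetic translations $\tau_\lambda f(x)=e^{ih^2e_3\cdot(\lambda\wedge x)/2}f(x+\lambda)$, $\lambda\in\mathcal L_h$. A gauge-periodic BCS state is an operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \ov\alpha&1-\ov\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,
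\]
on $L^2(\R^3)\oplus L^2(\R^3)$ that commutes with all $\tau_\lambda\oplus\ov{\tau_\lambda}$. The bar conjugates integral kernels. Throughout, $\Tr$ is the trace over $Q_h$ divided by $|Q_h|$. We call $\Gamma$ admissible if $\Tr[(1+|\hf|)\gamma]<\infty$, and then set
\[
\FF(\Gamma)=\Tr[\hf\gamma]+T\Tr[\Gamma\ln\Gamma]-\frac1{|Q_h|}\int_{Q_h}\dd y\int_{\R^3}\dd x\;V(x-y)|\alpha(x,y)|^2 .
\]
By the Gibbs variational principle, the only minimizer among states with $\alpha=0$ is the normal state $\Gamma_0$, given by $\gamma_0=(1+e^{\hf/T})^{-1}$. We write
\[
e(\Gamma)=\FF(\Gamma)-\FF(\Gamma_0),\qquad \FB(h,T)=\inf\{e(\Gamma):\Gamma\text{ admissible}\}.
\]

\subsection{The translation-invariant problem}

Let $p=-i\nabla$, $\hf_0=p^2-\mu$, and $K_T(E)=E/\tanh(E/2T)$. Without fields, the critical temperature is the one at which the spectrum of $K_T(\hf_0)-V$ begins at zero \cite{HHSS}.

\begin{asmp}\label{as:K}
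There is $\Tc>0$ such that zero is the lowest eigenvalue of $K_\Tc(\hf_0)-V$ on $L^2(\R^3)$, and this eigenvalue is simple.
\end{asmp}

The normalized eigenfunction $\alpha_*$ is radial, and we choose it real. We put $t=V\alpha_*$, $\hat t(p)=\int e^{-ip\cdot r}t(r)\dd r$, $\beta=1/T$, and $\bc=1/\Tc$.

\subsection{The Ginzburg--Landau functional}

Let $\Hm^k$ consist of the $\psi\in H^k_{\rm loc}(\R^3)$ with $e^{ie_3\cdot(\lambda\wedge X)}\psi(X+\lambda)=\psi(X)$ for $\lambda\in\mathcal L_1$, and let $\Lm=\Hm^0$. Norms of such functions refer to the normalized measure on $Q_1$. With $\Pi=-i\nabla+2\Ab$ we define
\begin{gather*}
\EF(\psi)=\Lambda_0\|\Pi\psi\|_2^2+\la\psi,(\Lambda_1W-D\Lambda_2)\psi\ra+\Lambda_3\|\psi\|_4^4,\\
\EG=\inf_{\Hm^1}\EF,\qquad \Dc=\Lambda_2^{-1}\inf\operatorname{spec}_{\Lm}(\Lambda_0\Pi^2+\Lambda_1W).
\end{gather*}
The coefficients involve the functions
\[
g_1(z)=\frac{\tanh(z/2)}{z^2}-\frac1{2z\cosh^2(z/2)},\qquad g_2(z)=\frac{\tanh(z/2)}{2z\cosh^2(z/2)}
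\]
at $z=\bc(p^2-\mu)$:
\begin{align*}
\Lambda_0&=\frac{\bc^2}4\int|\hat t|^2\Bigl(g_1+\frac23\bc p^2g_2\Bigr)\frac{\dd p}{(2\pi)^3},&
\Lambda_1&=\bc^2\int|\hat t|^2g_1\frac{\dd p}{(2\pi)^3},\\
\Lambda_2&=\frac{\bc}2\int\frac{|\hat t|^2}{\cosh^2(z/2)}\frac{\dd p}{(2\pi)^3},&
\Lambda_3&=\bc^2\int|\hat t|^4\frac{g_1}{p^2-\mu}\frac{\dd p}{(2\pi)^3}.
\end{align*}

\subsection{Main results}

The first theorem describes the free energy and its approximate minimizers.

\begin{bigthm}\label{thm:1}
Under Assumptions \ref{as:V} and \ref{as:K}, for any $D\in\R$ and $\rho_0>0$ there are $C,h_0>0$ such that, for $0<h\le h_0$ and $T=\Tc(1-Dh^2)$,
\begin{equation}\label{eq:main}
|\FB(h,T)-h^4\EG|\le Ch^5 .
\end{equation}
If $\Gamma$ is admissible and $e(\Gamma)\le h^4(\EG+\rho)$ with $0\le\rho\le\rho_0$, then
\[
\alpha(x,y)=h\,\alpha_*(x-y)\,\psi\bigl(h\tfrac{x+y}2\bigr)+\sigma(x,y),
\]
where $\psi\in\Hm^1$ and
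\[
\frac1{|Q_h|}\int_{Q_h}\dd y\int_{\R^3}\dd x\;|\sigma(x,y)|^2\le Ch^{11/3},\qquad \EF(\psi)\le\EG+\rho+Ch^{1/6}.
\]
\end{bigthm}

The second theorem locates the transition.

\begin{bigthm}\label{thm:2}
Under Assumptions \ref{as:V} and \ref{as:K}, for any $0<T_0<\Tc$ there are $C,h_0>0$ with the following properties for $0<h\le h_0$.
\begin{enumerate}[(a)]
\item If $T_0\le T\le\Tc(1-h^2(\Dc+Ch))$, then $\FB(h,T)<0$.
\item If $T\ge\Tc(1-h^2(\Dc-Ch))$, then $e(\Gamma)>0$ for all admissible $\Gamma\ne\Gamma_0$.
\end{enumerate}
\end{bigthm}

\begin{rems}\label{rem}
\begin{enumerate}[(a)]
\item With $\Psi=h\psi(h\,\cdot)$, these are Theorems 1 and 2 of \cite{DHM2}. The relative errors there are $h^{1/6}$ in the lower bound on \eqref{eq:main} and in Theorem \ref{thm:2}(b), and $h^{1/2}$ in Theorem \ref{thm:2}(a). All three are $h$ here, and Assumption \ref{as:V} is a little weaker. We have made the dependence of the constants on $\rho_0$ and $T_0$ explicit, and restored a factor $2$ in front of $\Ab$ in the definition of $\Dc$.

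\item In \cite{DHM2}, as in \cite{FHSS12}, the operator $K_\Tc(\hf_0)-V$ is introduced on even functions. Assumption \ref{as:K} is therefore stronger than the printed hypothesis. It is, however, what the proof there uses: \cite[Lemma 5.4]{DHM2} is an inequality on all of $L^2(\R^3)$, it is applied to functions that are not even, and its limit $h\to0$ implies Assumption \ref{as:K}.

With the hypothesis on even functions alone, the theorem is false. Appendix \ref{app} gives a potential that meets all the printed hypotheses and has $\EG=-\infty$. See \cite{Roos} for a related discussion of the even and odd sectors.
\end{enumerate}
\end{rems}

\subsection{Organization of the paper and strategy of proof}

Section \ref{sec:pre} fixes the notation. Section \ref{sec:trial} states the properties of our trial states and deduces the upper bounds, and Section \ref{sec:proofs} proves these properties. Section \ref{sec:low} treats states of low energy, and Section \ref{sec:lower} contains the lower bounds. The appendix is not needed for the theorems.

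We keep the architecture of \cite{FHSS12,FHSS16}. The Gibbs trial states, the entropy inequality with a quartic remainder, the use of operator monotonicity, the idea that the symmetry of $\alpha$ controls its center-of-mass momentum, and the cutoff of this momentum all come from there. The treatment of the linearized operator in center-of-mass coordinates and the unitary $e^{ir\cdot\Pi/2}$ are taken from \cite{FHL}. The orthogonality argument for the cross term follows \cite{DHM1,DHM2}. The proof becomes short through the following changes.
\begin{enumerate}[(i)]
\item In the variables $X=h(x+y)/2$ and $r=x-y$, the operator $\hf$ is a regular perturbation of $\hf_0$ on a space that does not depend on $h$. The growing part of $\Ab$ appears only inside $\Pi$. Taylor's formula and norm bounds on resolvents then replace the phase approximation (Lemma \ref{lem:res}).
\item The bounded operator $K_\Tc^{-1}V$ changes by $O(h^2)$ in norm when the fields are turned on. This replaces gauge-invariant perturbation theory (Lemma \ref{lem:gap}).
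\item We average the order parameter over magnetic translations with weight $\alpha_*^2$. One integration by parts bounds the magnetic gradient of the average, and H\"older's inequality bounds the size of $\alpha$. This replaces the a priori estimates of \cite{DHM1} (Section \ref{sec:low}).
\item The lower bound is arranged so that the trial states are needed in $L^2$ only. The cutoff is made with the GL operator itself, which leads to the error $O(h)$.
\end{enumerate}

From now on $T\ge T_0$, with $T_0=\Tc/2$ in Theorem \ref{thm:1}, and $h$ is sufficiently small. Constants $c,C>0$ and the smallness of $h$ may depend on $\mu,V,A,W,T_0$, and on $D_0,D_1,C_0$ where these occur in the hypotheses.

\section{Preliminaries}\label{sec:pre}

\subsection{Schatten classes and pair wave functions}

On gauge-periodic operators $\Tr$ is cyclic, and the norms $\|B\|_q=(\Tr|B|^q)^{1/q}$ satisfy H\"older's inequality, as one sees from the Bloch--Floquet decomposition. The diamagnetic inequality $|e^{-\hf}(x,y)|\le Ce^{\Delta}(x,y)$ gives
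\begin{equation}\label{eq:dos}
\Tr\one(\hf\le E)\le e^{2E}\|e^{-\hf}\|_2^2\le Ce^{2E}.
\end{equation}

We write kernels $\alpha(x,y)$ as functions of $X=h(x+y)/2$ and $r=x-y$. The operators with $\tau_\lambda\alpha=\alpha\ov{\tau_\lambda}$ and $\|\alpha\|_2<\infty$ then form the Hilbert space
\[
\Hc=\Lm\otimes L^2(\R^3),
\]
on which $\Pi$ acts in $X$, while $p$ and $V$ act in $r$. Hilbert space norms are denoted by $\|\cdot\|$, and $f\psi$ stands for $f(r)\psi(X)$. We call $\alpha$ symmetric if it is even in $r$, that is, if $\alpha^*=\ov\alpha$. The pair wave function of an admissible state is symmetric, and it lies in $\Hc$ because $\alpha\alpha^*\le\gamma$. The commuting self-adjoint operators $\hf_+\alpha=\hf\alpha$ and $\hf_-\alpha=\alpha\ov\hf$ are $\hf$ acting on $x$ and on $y$, respectively.

\subsection{The microscopic pair wave function}

Let $\omega_n=(2n+1)\pi T$ for $n\in\mathbb Z$, and $\chi_T=1/K_T$. With symmetric summation,
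\begin{equation}\label{eq:mats}
\tanh\frac E{2T}=2T\sum_n\frac1{E-i\omega_n},\quad \chi_T(E)=2T\sum_n\frac1{E^2+\omega_n^2},\quad \chi_T'(E)=-\beta^2g_1(\beta E).
\end{equation}
With $y=E/2T$ we also have
\begin{equation}\label{eq:K}
K_T(E)\ge\max\{2T,|E|\},\qquad \partial_TK_T(E)=2(y/\sinh y)^2\in(0,2].
\end{equation}

Put $\la r\ra=(1+r^2)^{1/2}$. A Fourier multiplier that is bounded together with all its derivatives is bounded on $\la r\ra^{-k}L^2$ for every $k\in\mathbb N$. This applies to $(1+p^2)\chi_\Tc(\hf_0)$. Since $\alpha_*=\chi_\Tc(\hf_0)V\alpha_*$ and $V$ gains two powers of $\la r\ra$, induction gives $\la r\ra^k\alpha_*\in H^2$ and $\la r\ra^kt\in L^2$ for all $k$.

The coefficients $\Lambda_2$ and $\Lambda_3$ have positive integrands. For $\Lambda_0$ we repeat the argument of \cite[Section 1.4]{FHSS12}. At $T=\Tc$, the identity $t=K_T(\hf_0)\alpha_*$ gives
\begin{equation}\label{eq:L0}
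4\Lambda_0=\Bigl\la\alpha_*,\Bigl[K_T'(\hf_0)+\frac23p^2\frac{\beta^2\hf_0}{\sinh\beta\hf_0}\Bigr]\alpha_*\Bigr\ra .
\end{equation}
As $K_T''(E)=\beta(y\coth y-1)/\sinh^2y\le\beta^2E/\sinh\beta E$, the double commutator formula yields
\[
0<\sum_j\la r_j\alpha_*,(K_T(\hf_0)-V)r_j\alpha_*\ra=\la\alpha_*,[3K_T'(\hf_0)+2p^2K_T''(\hf_0)]\alpha_*\ra\le12\Lambda_0 .
\]

\subsection{Gauge-periodic Sobolev spaces}

We measure regularity with the operator
\[
J=(\Lambda_0\Pi^2+\Lambda_1W-\Lambda_2\Dc+1)^{1/2}.
\]
It does not depend on $h$, it has compact resolvent, and its lowest eigenvalue is $1$. We have
\[
\EF(\psi)=\|J\psi\|^2-\nu\|\psi\|^2+\Lambda_3\|\psi\|_4^4,\qquad \nu=1+\Lambda_2(D-\Dc).
\]
By elliptic regularity, $J^k$ has domain $\Hm^k$ for $k=1,2,3$, and $\|J^k\psi\|$ is equivalent to the $H^k(Q_1)$-norm. The inequalities of Sobolev and Agmon therefore read
\begin{equation}\label{eq:sob}
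\|\psi\|_6\le C\|J\psi\|,\qquad\|\psi\|_\infty^2\le C\|J\psi\|\|J^2\psi\| .
\end{equation}

\section{Trial States and their Energy}\label{sec:trial}

\subsection{The Gibbs states}

A gap function is a symmetric $\varphi\in\Hc$ that is bounded as an operator. It defines a gauge-periodic BCS state $\Gamma_\varphi$ by
\[
H_\varphi=\begin{pmatrix}\hf&-2\varphi\\-2\ov\varphi&-\ov\hf\end{pmatrix},\qquad \Gamma_\varphi=\frac1{1+e^{H_\varphi/T}},\qquad\alpha_\varphi=[\Gamma_\varphi]_{12}.
\]
With $R_\pm(\omega)=(\hf_\pm-i\omega)^{-1}$ and $u_n=R_+(\omega_n)\varphi$ we set
\begin{gather*}
\Pc(\varphi)=2\int_0^1\Re\la\varphi,\alpha_{s\varphi}\ra\dd s,\\
L=2T\sum_nR_-(-\omega_n)R_+(\omega_n),\qquad N(\varphi)=4T\sum_n\Re\Tr(u_n\ov{u_n})^2 .
\end{gather*}
The operator $L$ is bounded and self-adjoint on $\Hc$.

\begin{lem}[Expansion in the gap function]\label{lem:exp}
The map $\varphi\mapsto\alpha_\varphi$ is Lipschitz in the norm of $\Hc$, and
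\[
\|\alpha_\varphi-L\varphi\|\le C\|\varphi\|_6^3,\qquad|\Pc(\varphi)-\la\varphi,L\varphi\ra+N(\varphi)|\le C\|\varphi\|_6^6 .
\]
\end{lem}

The next statement is all we need to know about the entropy. It is a version of the relative entropy bounds of \cite{FHSS12}.

\begin{prop}[Variational bounds]\label{prop:var}
Let $\Gamma$ be admissible and $\varphi$ a gap function. Put $e_\varphi(\alpha)=2\Re\la\varphi,\alpha\ra-\Pc(\varphi)-\la\alpha,V\alpha\ra$. Then
\begin{align}
\FB(h,T)&\le e_\varphi(\alpha_\varphi),\label{eq:up}\\
e(\Gamma)&\ge\la\alpha,(K_T(\hf_+)-V)\alpha\ra+c\|\alpha\|_4^4,\label{eq:low1}\\
e(\Gamma)&\ge e_\varphi(\alpha)+(1-C\|\varphi\|_\infty)\la\alpha-\alpha_\varphi,K_T(\hf_+)(\alpha-\alpha_\varphi)\ra,\label{eq:low2}
\end{align}
the last provided that $C\|\varphi\|_\infty<1$.
\end{prop}

\subsection{The energy of the Gibbs states}

\begin{thm}[The terms of the GL functional]\label{thm:terms}
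Let $\psi\in\Hm^3$.
\begin{enumerate}[(a)]
\item We have $\|t\psi\|_\infty\le C\|\psi\|_\infty$ and $\|t\psi\|_6\le C\|J\psi\|$. If $\la r\ra^2f\in L^2$, then
\[
\|L(f\psi)-(\chi_T(\hf_0)f)\psi\|\le Ch^2\|\la r\ra^2f\|\,\|J^2\psi\| .
\]
\item Let $T=\Tc(1-Dh^2)$ with $|D|\le D_0$. Define a bounded self-adjoint operator $Y$ on $\Lm$ by $\la\phi,Y\psi\ra=\la t\phi,L(t\psi)-\alpha_*\psi\ra$. Then
\[
\|Y\psi+h^2(J^2-\nu)\psi\|\le Ch^3\|J^3\psi\|,\qquad\bigl|N(t\psi)-\Lambda_3\|\psi\|_4^4\bigr|\le Ch\|J\psi\|^4 .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:trial}
Let $T=\Tc(1-Dh^2)$ with $|D|\le D_0$, and let $\psi\in\Hm^3$ satisfy $\|J\psi\|\le C_0$. Put $\varphi=ht\psi$ and $\eta=\alpha_\varphi-h\alpha_*\psi$. For all $\sigma\in\Hc$, and all $\phi\in\Lm$ orthogonal to $\psi$ and $J^2\psi$,
\begin{align}
\bigl|e_\varphi(h\alpha_*\psi+\sigma)+\la\sigma,V\sigma\ra-h^4\EF(\psi)\bigr|&\le Ch^5\|J^{3/2}\psi\|^2,\label{eq:c1}\\
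\|\eta\|&\le Ch^3\|J^2\psi\|,\label{eq:c2}\\
|\la t\phi,\eta\ra|&\le C\|\phi\|\bigl(h^4\|J^3\psi\|+h^3\|J\psi\|\bigr).\label{eq:c3}
\end{align}
\end{cor}

\begin{proof}
By Lemma \ref{lem:exp}, $\eta=h(L(t\psi)-\alpha_*\psi)+O(h^3\|J\psi\|)$. Since $\chi_T(\hf_0)t=\alpha_*+O(h^2)$, Theorem \ref{thm:terms} gives \eqref{eq:c2} and \eqref{eq:c3}. Completing the square and using Lemma \ref{lem:exp}, we get
\[
e_\varphi(h\alpha_*\psi+\sigma)+\la\sigma,V\sigma\ra=\la\varphi,h\alpha_*\psi\ra-\Pc(\varphi)=-h^2\la\psi,Y\psi\ra+h^4N(t\psi)+O(h^6\|J\psi\|^6).
\]
The Heinz inequality \cite[Section V.4]{Kato} says that if $B$ is symmetric, $S\ge0$ is self-adjoint, and $\|Bu\|\le\|Su\|$ on the domain of $S$, then $|\la u,Bu\ra|\le\la u,Su\ra$ there. With $B=Y+h^2(J^2-\nu)$ and $S=Ch^3J^3$ we obtain \eqref{eq:c1}.
\end{proof}

\subsection{The upper bound and proof of Theorem \ref{thm:2}(a)}

The functional $\EF$ has a minimizer $\psi$ by the direct method. It solves $J^2\psi=\nu\psi-2\Lambda_3|\psi|^2\psi$, so that $\psi\in\Hm^2$ and then $\psi\in\Hm^3$ by \eqref{eq:sob}. Now \eqref{eq:up}, \eqref{eq:c1} with $\sigma=\eta$, and \eqref{eq:c2} give $\FB\le h^4\EG+Ch^5$.

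For Theorem \ref{thm:2}(a), let $J\psi_1=\psi_1$ and $\|\psi_1\|=1$. For $T_0\le T\le\Tc$ put $f=K_T(\hf_0)\alpha_*=(K_T\chi_\Tc)(\hf_0)t$. Its weighted $L^2$-norms are bounded uniformly in $T$, and $f\psi_1$ is a gap function by Lemma \ref{lem:prod} below. We insert $\varphi=sf\psi_1$ and let $s\to0$. By Lemma \ref{lem:exp}, Theorem \ref{thm:terms}(a), and \eqref{eq:K},
\begin{align*}
\lim_{s\to0}s^{-2}e_\varphi(\alpha_\varphi)&=\la f\psi_1,(L-LVL)f\psi_1\ra\\
&\le\la\alpha_*,(K_T(\hf_0)-V)\alpha_*\ra+Ch^2\le-c(\Tc-T)+Ch^2 .
\end{align*}
Hence $\FB<0$ for $T_0\le T\le\Tc(1-D_0h^2)$, if $D_0>|\Dc|$ is fixed large enough. For $|D|\le D_0$, we use \eqref{eq:up} and Corollary \ref{cor:trial} with $\psi=s\psi_1$, $0<s\le1$, and find
\[
\FB\le h^4s^2\bigl(\Lambda_2(\Dc-D)+Ch+Cs^2\bigr).
\]
This is negative for small $s$ if $\Lambda_2(D-\Dc)>Ch$.\qed

\section{Proofs of the Results in Section \ref{sec:trial}}\label{sec:proofs}

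\subsection{Proof of Lemma \ref{lem:exp}}

By \eqref{eq:mats}, $\Gamma_\varphi=\frac12-T\sum_n\Gc_\varphi(\omega_n)$ with $\Gc_\varphi(\omega)=(H_\varphi-i\omega)^{-1}$. The resolvent identity and $T\sum_n\omega_n^{-2}\le C$ give the Lipschitz bound. Writing $R=(\hf-i\omega)^{-1}$ and $u=R\varphi$, we have
\[
\Gc_\varphi=\sum_{j<m}Z^j\Gc_0+Z^m\Gc_\varphi,\qquad \Gc_0=\begin{pmatrix}R&0\\0&-\ov R\end{pmatrix},\qquad Z=2\begin{pmatrix}0&u\\-\ov u&0\end{pmatrix}.
\]
The terms with even $j$ are diagonal. Those with $j=1$ and $j=3$ have upper right entries $-2R\varphi\ov R$ and $8u\ov uu\ov R$. Moreover, $\|Z^m\Gc_\varphi\|_{6/m}\le C|\omega|^{-m-1}\|\varphi\|_6^m$. The choice $m=3$ proves the first estimate. The choice $m=5$ gives
\[
\Re\la\varphi,\alpha_{s\varphi}\ra=s\la\varphi,L\varphi\ra-2s^3N(\varphi)+O(\|\varphi\|_6^6),\qquad 0\le s\le 1,
\]
and integration proves the second.\qed

\subsection{Proof of Proposition \ref{prop:var}}

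Let $\Ic(\Gamma)=e(\Gamma)+\la\alpha,V\alpha\ra$ be the part of $e$ without interaction. Put $P=\one(\hf\le E)$ and $\Pb=P\oplus\ov P$.

\emph{Step 1: Bounded energies.} Suppose that $\varphi=P\varphi\ov P$ and $\Gamma-\Gamma_0=\Pb(\Gamma-\Gamma_0)\Pb$. The state $\Gamma_\varphi$ is also of this form, and hence admissible. Only the range of $\Pb$ contributes to $\Ic$, so we work there. All operators are then bounded, and the identity has finite trace by \eqref{eq:dos}.

Let $M=1-2\Gamma$ and $\Phi(x)=\sum_{k\ge1}x^k/(2k(2k-1))$. We have $\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)=\Phi(M^2)-\ln2$, and $\Gamma$ is unitarily equivalent to $1-\ov\Gamma$. Therefore
\[
\Ic(\Gamma)-2\Re\la\varphi,\alpha\ra=\tfrac12\Tr\bigl[T\Phi(M^2)-\tfrac12H_\varphi M\bigr]+\text{const}.
\]
Put $M_\varphi=1-2\Gamma_\varphi=\tanh(H_\varphi/2T)$. Then $H_\varphi=K_T(H_\varphi)M_\varphi$, and $K_T(H_\varphi)=4T\Phi'(M_\varphi^2)$ because $2m\Phi'(m^2)=\operatorname{artanh}m$. The last display thus exceeds its value at $\Gamma_\varphi$ by exactly
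\begin{equation}\label{eq:id}
\tfrac12\Tr K_T(H_\varphi)(\Gamma-\Gamma_\varphi)^2+\tfrac T2\Tr\bigl[\Phi(M^2)-\Phi(M_\varphi^2)-\Phi'(M_\varphi^2)(M^2-M_\varphi^2)\bigr].
\end{equation}
For $B,B'\ge0$, the inequalities of H\"older and Young give $\Tr[B'^k-B^k-kB^{k-1}(B'-B)]\ge0$. Keeping only $k=2$, we see that the second trace is at least $\frac1{12}\|M^2-M_\varphi^2\|_2^2$.

In particular, $\Gamma_{s\varphi}$ maximizes $2s\Re\la\varphi,\alpha\ra-\Ic(\Gamma)$. The maximum is a convex function of $s$ that vanishes at $0$ and has the subgradient $2\Re\la\varphi,\alpha_{s\varphi}\ra$. Its value at $s=1$ is therefore $\Pc(\varphi)$. So $e(\Gamma)-e_\varphi(\alpha)$ equals \eqref{eq:id}, and the choice $\Gamma=\Gamma_\varphi$ proves \eqref{eq:up}.

For $\varphi=0$ we obtain
\[
\Ic(\Gamma)\ge\la\alpha,K_T(\hf_+)\alpha\ra+2T\|\gamma-\gamma_0\|_2^2+\tfrac T{24}\|M^2-M_0^2\|_2^2 .
\]
The upper left entry of $M^2-M_0^2$ is $(1-2\gamma)^2-(1-2\gamma_0)^2+4\alpha\alpha^*$. Hence $4\|\alpha\|_4^2\le\|M^2-M_0^2\|_2+4\|\gamma-\gamma_0\|_2$, and \eqref{eq:low1} follows.

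For \eqref{eq:low2}, note that $H_0^2\le(1+\delta)(H_\varphi^2+\delta)$ with $\delta=2\|\varphi\|_\infty$. The function
\[
K_T(\sqrt x)=2T+4T\sum_{n\ge1}\frac x{x+(2\pi nT)^2}
\]
is operator monotone and concave, with slope at most $1/(6T)$. It follows that
\[
K_T(H_0)\le(1+\delta)\Bigl(K_T(H_\varphi)+\frac\delta{6T}\Bigr)\le(1+\delta)\Bigl(1+\frac\delta{12T^2}\Bigr)K_T(H_\varphi).
\]
Since $\frac12\Tr K_T(H_0)(\Gamma-\Gamma_\varphi)^2\ge\la\alpha-\alpha_\varphi,K_T(\hf_+)(\alpha-\alpha_\varphi)\ra$, this proves \eqref{eq:low2}.

\emph{Step 2: Removal of the cutoff.} For a general admissible $\Gamma$, let $\Gamma^E=\Gamma_0+\Pb(\Gamma-\Gamma_0)\Pb$. Let $\Gamma'$ be the average of the three conjugates of $\Gamma$ by $w\oplus\ov w$, where $w=P+z(1-P)$ and $z^3=1$. Its entries are $P\gamma P+P^\perp\gamma P^\perp$ and $P\alpha\ov P$. The functional $\Ic$ is convex, invariant under these conjugations, and additive over the ranges of $\Pb$ and $1-\Pb$. Hence
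\[
\Ic(\Gamma)\ge\Ic(\Gamma')=\Ic(\Gamma^E)+\Ic(\Gamma'')\ge\Ic(\Gamma^E),
\]
where $\Gamma''$ is the state with entries $P\gamma_0+P^\perp\gamma P^\perp$ and $0$.

Apply Step 1 to $\Gamma^E$ and $P\varphi\ov P$, and let $E\to\infty$. The operators $P\alpha\ov P$ and $P\varphi\ov P$ converge in $\Hc$, and their operator norms do not exceed those of the limits. They therefore converge in $\|\cdot\|_4$ as well. By Lemma \ref{lem:exp}, $\alpha_\varphi$ and $\Pc(\varphi)$ are continuous in $\varphi$. As the form of $K_T(\hf_+)$ is lower semicontinuous, all three inequalities pass to the limit.\qed

\subsection{Operators with product kernels}

\begin{lem}\label{lem:prod}
Let $f$ be even with $[f]:=\|\la r\ra^4f\|<\infty$, let $\psi\in\Hm^2$, and put $u=f\psi$. Then $\|u\|_\infty\le C[f]\|\psi\|_\infty$, $\|u\|_6\le C[f]\|J\psi\|$, and
\[
\Bigl|\Tr(u\ov u)^2-\|\psi\|_4^4\int|\hat f|^4\frac{\dd p}{(2\pi)^3}\Bigr|\le Ch[f]^4\|J\psi\|^4 .
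\]
\end{lem}

\begin{proof}
The norms of $\la r\ra^2f$ in $L^1$ and $L^2$ are at most $C[f]$. Schur's test gives the first bound. Next,
\[
\Tr(u\ov u)^k=\frac1{|Q_1|}\int_{Q_1}\dd X\int\dd r_1\cdots\mathrm dr_{2k-1}\prod_{j=1}^{2k}\bigl(f(r_j)\psi(X+hs_j)\bigr)^{\#},
\]
where $\#$ conjugates every second factor, $r_1+\dots+r_{2k}=0$, and $s_j=r_1+\dots+r_{j-1}+r_j/2$. For $k=3$, H\"older's inequality in $X$ and Young's inequality in the $r_j$ give the second bound.

For $k=2$ we replace the four factors $\psi(X+hs_j)$ by $\psi(X)$, one at a time. This produces the stated main term. Since $|\nabla\psi|\le|\Pi\psi|+C\la X\ra|\psi|$, and $|\psi|$ and $|\Pi\psi|$ are periodic,
\[
\|\psi(\cdot+hs)-\psi\|_{L^2(Q_1)}\le Ch\la s\ra^2\|J\psi\| .
\]
We estimate the other three factors in $L^6$, use $\la s_j\ra\le C\prod_i\la r_i\ra$, and apply Young's inequality again.
\end{proof}

\subsection{Expansion of the magnetic resolvent}

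In the variables $(X,r)$,
\[
\hf_\pm=\pi_\pm^2+h^2W(X\pm\tfrac h2r)-\mu,\qquad\pi_\pm=\pm p+\tfrac h2\Pi+a_\pm,
\]
where $a_\pm=h\Ab(X\pm\frac h2r)-h\Ab(X)$. The first and second derivatives of $\Ab$ are bounded. With $a=(r\cdot\nabla)\Ab(X)$, Taylor's formula gives $|a_\pm|+|\nabla_Xa_\pm|\le Ch^2|r|$, and it shows that $a_\pm\mp\frac12h^2a$ and its $r$-gradient are $O(h^3\la r\ra^2)$. Expanding the square, we find
\begin{equation}\label{eq:taylor}
\hf_\pm=\hf_0\pm hB_1+h^2B_2+h^3B_3^\pm
\end{equation}
with
\[
B_1=p\cdot\Pi,\qquad B_2=\tfrac14\Pi^2+W(X)+b,\qquad b=\tfrac12(p\cdot a+a\cdot p),
\]
and with the pointwise bound $|B_3^\pm u|\le C\la r\ra^2(|u|+|pu|+|\Pi u|)$.

For $k=0,\dots,3$, let $\|u\|_{(k)}$ be the norm of $\la r\ra^ku$ in $\Hm^k\otimes L^2(\R^3)$. For $|\omega|\ge\pi T_0$ define
\[
G_0=G=(\hf_0-i\omega)^{-1},\qquad G_1=-GB_1G,\qquad G_2=GB_1GB_1G-GB_2G .
\]
Since $|p^2-\mu-i\omega|\ge c(p^2+|\omega|)$, the multipliers $\omega G$ and $pG$ and all their derivatives are bounded uniformly in $\omega$. Consequently, for $j\le k\le3$,
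\begin{equation}\label{eq:scale}
\|B_jGu\|_{(k-j)}\le C\|u\|_{(k)},\quad\|B_3^\pm Gu\|\le C\|u\|_{(2)},\quad\|G_ju\|_{(k-j)}\le\frac C{|\omega|}\|u\|_{(k)},
\end{equation}
with $j=1,2$ in the first bound and $j=0,1,2$ in the last.

\begin{lem}\label{lem:res}
For $k=1,2,3$ and $|\omega|\ge\pi T_0$,
\[
\Bigl\|R_\pm(\omega)u-\sum_{j<k}(\pm h)^jG_ju\Bigr\|\le\frac{Ch^k}{|\omega|}\|u\|_{(k)} .
\]
\end{lem}

\begin{proof}
By density we may take $u$ smooth and compactly supported in $r$. We start from
\begin{equation}\label{eq:resid}
R_\pm u=Gu-R_\pm(\hf_\pm-\hf_0)Gu .
\end{equation}
With $v=\frac h2\Pi+a_\pm$ we have $\hf_\pm-\hf_0=\pi_\pm\cdot v\pm v\cdot p+h^2W(X\pm\frac h2r)$. The case $k=1$ follows from $\|vu\|\le Ch\|u\|_{(1)}$, $\|R_\pm\|\le|\omega|^{-1}$, and $\|R_\pm\pi_\pm\|\le C$. The last bound holds because $\pi_\pm^2\le\hf_\pm+C$.

For $k=2,3$ we insert \eqref{eq:taylor} into \eqref{eq:resid} and use \eqref{eq:scale}. If $k=2$, apply the case $k=1$ to $B_1Gu$. If $k=3$, apply the case $k=2$ to $B_1Gu$ and the case $k=1$ to $B_2Gu$.
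\end{proof}

\subsection{Proof of Theorem \ref{thm:terms}}

The bounds on $t\psi$ are contained in Lemma \ref{lem:prod}.

\emph{The quadratic terms.} We expand $R_+(\omega_n)u$ by Lemma \ref{lem:res}. Then we apply the lemma, with $k-j$ in place of $k$, to $R_-(-\omega_n)G_j(\omega_n)u$. The errors are $O(h^k\omega_n^{-2}\|u\|_{(k)})$, so
\[
\Bigl\|Lu-\sum_{m<k}h^mL_mu\Bigr\|\le Ch^k\|u\|_{(k)},\qquad L_m=2T\sum_n\sum_{i+j=m}(-1)^iG_i(-\omega_n)G_j(\omega_n).
\]
Write $\ov G=G(-\omega)$. By \eqref{eq:mats}, $L_0=\chi_T(\hf_0)$. The summand $(\ov G^2G-\ov GG^2)B_1$ of $L_1$ is odd in $\omega$, so $L_1=0$. The choice $k=2$ now proves (a).

The summand of $L_2$ is
\[
(\ov GG^3-\ov G^2G^2+\ov G^3G)(p\cdot\Pi)^2-(\ov GG^2+\ov G^2G)(\tfrac14\Pi^2+W)-\bigl(|G|^2bG+\ov Gb|G|^2\bigr).
\]
We need its expectation in $t$ with respect to $r$. After symmetrization in $\omega$, the last bracket contributes $2\Re\la|G|^2t,b\,(\Re G)t\ra$ for each $X$. This is zero, because both functions are real and $b$ is purely imaginary. By \eqref{eq:mats}, the sum $2T\sum_n(\ov GG^2+\ov G^2G)$ equals $\beta^2g_1(\beta\hf_0)$. The corresponding sum of the first bracket is the coefficient of $d^2$ in
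\[
2T\sum_n\frac1{(E+d-i\omega_n)(E-d+i\omega_n)}=\frac{\sinh\beta E}{E(\cosh\beta E+\cosh\beta d)}
\]
at $E=\hf_0$, which is $-\frac12\beta^3g_2(\beta\hf_0)$. Since $t$ is radial, we may replace $(p\cdot\Pi)^2$ by $\frac13p^2\Pi^2$. At $T=\Tc$ the expectation of $L_2$ in $t$ is thus $-\Lambda_0\Pi^2-\Lambda_1W$.

For $T=\Tc(1-Dh^2)$ these two coefficients change by $O(h^2)$. Furthermore, $\la t,\chi_T(\hf_0)t-\alpha_*\ra=h^2D\Lambda_2+O(h^4)$. As $\Lambda_0\Pi^2+\Lambda_1W-D\Lambda_2=J^2-\nu$, the choice $k=3$ proves the estimate for $Y$.

\emph{The quartic term.} Let $u_n=R_+(\omega_n)t\psi$ and $u_n'=(G(\omega_n)t)\psi$. By Lemmas \ref{lem:prod} and \ref{lem:res},
\[
\|u_n\|_6+\|u_n'\|_6\le C|\omega_n|^{-1}\|J\psi\|,\qquad\|u_n-u_n'\|_2\le Ch|\omega_n|^{-1}\|J\psi\| .
\]
H\"older's inequality with exponents $(2,6,6,6)$ allows us to replace $u_n$ by $u_n'$. Lemma \ref{lem:prod} then gives
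\[
N(t\psi)=\|\psi\|_4^4\int|\hat t|^4\sum_n\frac{4T}{(E^2+\omega_n^2)^2}\frac{\dd p}{(2\pi)^3}+O(h\|J\psi\|^4),\qquad E=p^2-\mu .
\]
The sum equals $-\chi_T'(E)/E=\beta^2g_1(\beta E)/E$, so the integral is $\Lambda_3+O(h^2)$.\qed

\section{States of Low Energy}\label{sec:low}

Every $\alpha\in\Hc$ has an orthogonal decomposition
\begin{equation}\label{eq:dec}
\alpha=\alpha_*\phi+\xi,\qquad\phi=\int\alpha_*(r)\alpha(\cdot,r)\dd r .
\end{equation}
We use it to define a norm,
\[
\tn\alpha^2=\|\xi\|^2+\|\min\{hJ,1\}\phi\|^2\le\|\alpha\|^2 .
\]

\begin{thm}[Coercivity]\label{thm:coer}
For symmetric $\alpha\in\Hc$,
\[
\la\alpha,(K_\Tc(\hf_+)-V)\alpha\ra\ge c\,\tn\alpha^2-Ch^2\|\alpha\|^2 .
\]
\end{thm}

By \eqref{eq:K}, the same bound holds with $K_T$ whenever $T\ge\Tc(1-D_0h^2)$.

\begin{cor}\label{cor:apriori}
Let $\Gamma$ be admissible.
\begin{enumerate}[(a)]
\item If $T\ge\Tc(1-D_0h^2)$ and $e(\Gamma)\le D_1h^4$, then $\tn\alpha\le Ch^2$.
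\item If $T\ge\Tc+Ch^2$ and $e(\Gamma)\le0$, then $\Gamma=\Gamma_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $P=\one(|\hf|\le2\|V\|_\infty)$. Since $K_T(\hf)\ge2\|V\|_\infty(1-P)$, the bound \eqref{eq:low1} gives
\begin{equation}\label{eq:half}
\|\alpha\|^2\le2\|P\alpha\|^2+e(\Gamma)/\|V\|_\infty .
\end{equation}
Moreover, $\|P\alpha\|\le\|P\|_4\|\alpha\|_4\le C\|\alpha\|_4$ by \eqref{eq:dos}. In case (a), \eqref{eq:low1} and Theorem \ref{thm:coer} therefore yield
\[
\tn\alpha^2+\|\alpha\|_4^4\le Ch^4+Ch^2\|\alpha\|_4^2\le Ch^4+\|\alpha\|_4^4 .
\]
In case (b), \eqref{eq:K} implies $K_T(\hf)\ge K_\Tc(\hf)+c(T-\Tc)P$. With \eqref{eq:low1}, \eqref{eq:half}, and Theorem \ref{thm:coer}, we get $0\ge(c(T-\Tc)-Ch^2)\|\alpha\|^2$. So $\alpha=0$, and then $\Gamma=\Gamma_0$.
\end{proof}

\subsection{A one-body gap estimate}

The following lemma uses the Birman--Schwinger principle. See \cite{FHNS} for its use with sign-changing $V$, and \cite[Appendix A]{DHM1} for a constant field and $V\ge0$.

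\begin{lem}\label{lem:gap}
Let $a$ be a Lipschitz vector field with $|a(r)|\le C_0h^2|r|$, let $|w|\le C_0h^2$, and put $K=K_\Tc((p+a)^2+w-\mu)$. For $u\in L^2(\R^3)$,
\[
\la u,(K-V)u\ra\ge c\dist(u,\C\alpha_*)^2-Ch^2\|u\|^2 .
\]
\end{lem}

\begin{proof}
Let $R=((p+a)^2+w-\mu-i\omega)^{-1}$. We have $R-G=-R[(p+a)\cdot a+a\cdot p+w]G$. As in the case $k=1$ of Lemma \ref{lem:res}, this gives $\|(R-G)\la r\ra^{-1}\|\le Ch^2|\omega|^{-1}$. Since $\chi_T(E)=2T\sum_n(i\omega_n)^{-1}(E-i\omega_n)^{-1}$, the operators $Z=K^{-1}V$ and $Z_0=\chi_\Tc(\hf_0)V$ satisfy
\[
\|Z-Z_0\|\le Ch^2 .
\]

Apart from zero, $Z$ has the same spectrum and the same algebraic multiplicities as the self-adjoint operator $B=K^{-1/2}VK^{-1/2}$. Without fields $B$ is compact, and Assumption \ref{as:K} says that its largest eigenvalue is $1$ and simple. The corresponding eigenvector of $Z_0$ is $\alpha_*$. For bounded operators, the spectrum is upper semicontinuous and Riesz projections are locally Lipschitz in norm \cite[Section IV.3]{Kato}. Hence $Z$ has a simple eigenvalue $1+O(h^2)$ with an eigenvector $f=\alpha_*+O(h^2)$, and the rest of its spectrum lies below $1-c$.

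The corresponding eigenvector of $B$ is $K^{1/2}f$. For $u$ in the form domain of $K$ and $v=K^{1/2}u$, it follows that
\[
\la u,(K-V)u\ra=\la v,(1-B)v\ra\ge c\dist(v,\C K^{1/2}f)^2-Ch^2\|v\|^2 .
\]
We conclude by using $K\ge2\Tc$, $f=\alpha_*+O(h^2)$, and $\|v\|^2\le\la u,(K-V)u\ra+C\|u\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coer}}

The unitaries $U(v)=e^{iv\cdot\Pi}$ on $\Lm$ act as
\[
U(v)\phi(X)=e^{i\Theta(X,v)}\phi(X+v),\qquad\Theta(X,v)=2\int_0^1v\cdot\Ab(X+sv)\dd s .
\]
They satisfy
\begin{equation}\label{eq:U}
\|(U(v)-1)\phi\|\le|v|\|\Pi\phi\|,\qquad\|(\Pi+i\nabla_v)U(v)\phi\|\le C|v|\|\phi\| .
\end{equation}
The second bound holds because $\Pi+i\nabla_v$ multiplies $U(v)\phi$ by $\nabla_X\Theta+2\Ab(X)-\nabla_v\Theta=O(|v|)$.

\emph{Step 1: One particle fixed.} The map $\phi\mapsto\alpha_*(r)U(-hr/2)\phi$ is an isometry from $\Lm$ into $\Hc$. Projecting $\alpha$ onto its range, we write
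\[
\alpha(\cdot,r)=\alpha_*(r)U(-hr/2)\phi_0+\xi_0(\cdot,r),\qquad\|\phi_0\|\le\|\alpha\| .
\]
In the variables $(x,y)$, the first term is $f_y(x)\phi_0(hy)$, where
\[
f_y(y+r)=\alpha_*(r)\,e^{-ih\Ab(hy)\cdot r+iO(h^2r^2)}.
\]
For each $y$, the projection is the one onto $\C f_y$. We translate by $y$ and remove the phase $e^{-ih\Ab(hy)\cdot r}$. This brings $\hf$ to the form in Lemma \ref{lem:gap}, with $a(r)=h\Ab(hy+hr)-h\Ab(hy)$, and turns $f_y$ into $\alpha_*+O(h^2)$. Applying the lemma to $\alpha(\cdot,y)$ and averaging over $y\in Q_h$ gives
\[
\la\alpha,(K_\Tc(\hf_+)-V)\alpha\ra\ge c\|\xi_0\|^2-Ch^2\|\alpha\|^2 .
\]
It remains to show that $\tn\alpha\le C\delta$, where $\delta=\|\xi_0\|+h\|\alpha\|$.

\emph{Step 2: Symmetry.} Since $\alpha$ is even in $r$,
\[
d(r):=\alpha_*(r)(U(hr)-1)\phi_0=U(hr/2)\bigl(\xi_0(\cdot,r)-\xi_0(\cdot,-r)\bigr).
\]
Thus $\|d\|\le2\|\xi_0\|$ in $\Hc$. Consider the average
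\[
\phi_1=\int\alpha_*(r)^2\,U(hr)\phi_0\dd r=\phi_0+\int\alpha_*(r)d(r)\dd r .
\]
It satisfies $\|\phi_1-\phi_0\|\le2\delta$. By \eqref{eq:U} and an integration by parts,
\begin{align*}
h\Pi\phi_1&=-i\int\alpha_*^2\,\nabla_r\bigl[(U(hr)-1)\phi_0\bigr]\dd r+O(h^2\|\phi_0\|)\\
&=2i\int\nabla\alpha_*(r)\,d(r)\dd r+O(h^2\|\phi_0\|).
\end{align*}
This holds for smooth $\phi_0$, and for all $\phi_0\in\Lm$ by density. Hence $h\|J\phi_1\|\le C\delta$. By \eqref{eq:U} again,
\[
\alpha-\alpha_*\phi_1=\xi_0+\alpha_*U(-hr/2)(\phi_0-\phi_1)+\alpha_*(U(-hr/2)-1)\phi_1
\]
has norm at most $C\delta$. Therefore $\tn\alpha\le\|\alpha-\alpha_*\phi_1\|+h\|J\phi_1\|\le C\delta$.\qed

\section{The Lower Bound and Proof of Theorem \ref{thm:2}(b)}\label{sec:lower}

\subsection{The energy of low-energy states}

Let $T=\Tc(1-Dh^2)$ with $|D|\le D_0$, and let $\Gamma$ be admissible with $e(\Gamma)\le D_1h^4$. With $\phi$ and $\xi$ from \eqref{eq:dec} and $\varepsilon=h^{1/6}$, we define
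\[
\psi=h^{-1}\one(hJ\le\varepsilon)\phi,\qquad\phi_>=\phi-h\psi,\qquad\sigma=\alpha-h\alpha_*\psi=\alpha_*\phi_>+\xi .
\]
Corollary \ref{cor:apriori}(a) and the definition of $\tn\cdot$ give
\begin{equation}\label{eq:ap}
\|J\psi\|\le C,\qquad\tn\sigma^2\ge\|\xi\|^2+\varepsilon^2\|\phi_>\|^2\ge\varepsilon^2\|\sigma\|^2 .
\end{equation}

\begin{prop}\label{prop:lower}
There are $c,C_1>0$ such that
\[
e(\Gamma)\ge h^4\widetilde{\mathcal E}(\psi)+c\,\varepsilon^2\|\sigma\|^2,\qquad\text{where}\quad\widetilde{\mathcal E}(\psi)=\EF(\psi)-C_1h\|J^{3/2}\psi\|^2 .
\]
\end{prop}

\begin{proof}
Take $\varphi$ and $\eta$ as in Corollary \ref{cor:trial}, and put $m=h^{5/2}\|J^{3/2}\psi\|$. The function $\phi_>$ is orthogonal to $\psi$ and $J^2\psi$. Because of the cutoff and $h^{1/2}\le\varepsilon$, the bounds \eqref{eq:c2} and \eqref{eq:c3} give $\|\eta\|\le Cm$ and $|\la t\phi_>,\eta\ra|\le C\varepsilon\|\phi_>\|m$. With \eqref{eq:ap} we obtain
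\begin{equation}\label{eq:cross}
|\la\sigma,V\eta\ra|\le|\la t\phi_>,\eta\ra|+C\|\xi\|\|\eta\|\le Cm\,\tn\sigma .
\end{equation}
By \eqref{eq:sob} and the cutoff, $\|\varphi\|_\infty\le Ch\|\psi\|_\infty\le Ch^{1/2}$. Let $\zeta=\alpha-\alpha_\varphi=\sigma-\eta$. From \eqref{eq:low2}, \eqref{eq:c1}, and Theorem \ref{thm:coer} applied to $\zeta$, we get
\begin{align*}
e(\Gamma)-h^4\EF(\psi)&\ge(1-Ch^{1/2})\la\zeta,K_T(\hf_+)\zeta\ra-\la\sigma,V\sigma\ra-Cm^2\\
&\ge c\,\tn\zeta^2-Ch^{1/2}\|\zeta\|^2-2|\la\sigma,V\eta\ra|-Cm^2\\
&\ge(c-Ch^{1/2}\varepsilon^{-2})\tn\sigma^2-Cm\,\tn\sigma-Cm^2 .
\end{align*}
The last step uses $\tn\eta\le\|\eta\|\le Cm$, \eqref{eq:ap}, and \eqref{eq:cross}. Since $h^{1/2}\varepsilon^{-2}=h^{1/6}$, the right side is at least $c\,\tn\sigma^2-C_1m^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\psi_0$ minimize $\widetilde{\mathcal E}$ on the finite-dimensional range of $\one(hJ\le\varepsilon)$. On this space $J^2-C_1hJ^3\ge\frac12J^2$. Thus $\widetilde{\mathcal E}(\psi_0)\le0$ implies $\frac12\|J\psi_0\|^2\le\nu\|\psi_0\|^2-\Lambda_3\|\psi_0\|^4\le C$. The Euler--Lagrange equation
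\[
(J^2-C_1hJ^3)\psi_0=\nu\psi_0-2\Lambda_3\one(hJ\le\varepsilon)|\psi_0|^2\psi_0
\]
and \eqref{eq:sob} then give $\|J^2\psi_0\|\le C$. Hence $\widetilde{\mathcal E}(\psi)\ge\widetilde{\mathcal E}(\psi_0)\ge\EG-Ch$.

Take $D_1=\rho_0$ and recall that $\EG\le0$. Proposition \ref{prop:lower} shows that every state with $e(\Gamma)\le D_1h^4$ satisfies
\[
e(\Gamma)\ge h^4(\EG-Ch)+ch^{1/3}\|\sigma\|^2 .
\]
This completes the proof of \eqref{eq:main}. If $e(\Gamma)\le h^4(\EG+\rho)$, it also gives $\|\sigma\|^2\le C(\rho+h)h^{11/3}$. Finally, $h\|J^{3/2}\psi\|^2\le\varepsilon\|J\psi\|^2\le C\varepsilon$, so that Proposition \ref{prop:lower} yields $\EF(\psi)\le\EG+\rho+Ch^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(b)]
Suppose that $e(\Gamma)\le0$. By Corollary \ref{cor:apriori}(b) we may assume $|D|\le D_0$ for a fixed $D_0$. The function $s^2-C_1hs^3$ increases on $[1,\varepsilon/h]$, so Proposition \ref{prop:lower} gives
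\[
0\ge h^4\bigl(\Lambda_2(\Dc-D)-C_1h\bigr)\|\psi\|^2+c\,\varepsilon^2\|\sigma\|^2 .
\]
If $\Lambda_2(\Dc-D)>C_1h$, then $\psi$ and $\sigma$ vanish. So $\alpha=0$, and $\Gamma=\Gamma_0$.
\end{proof}

\appendix

\section{The Spectral Assumption on Even Functions}\label{app}

This appendix justifies Remark \ref{rem}(b).

\begin{prop}
Let $\mu=1$. There are $\Tc>0$ and a bounded radial $V$ of compact support such that zero is the lowest eigenvalue of $K_\Tc(\hf_0)-V$ on even functions, this eigenvalue is simple, and $\Lambda_0<0$.
\end{prop}

For this $V$, multiplying $\psi$ by fast periodic plane waves shows that $\EG=-\infty$. On the other hand, $\FB$ is finite because $\la\alpha,V\alpha\ra\le\|V\|_\infty\Tr\gamma$.

\begin{proof}
In the sector of angular momentum $\ell$ we write functions as $Y_\ell\,u(r)/r$ with $u\in L^2(\R_+)$. Let $q_T(f)$ be the right side of \eqref{eq:L0} with $f$ in place of $\alpha_*$. On radial functions supported in a fixed ball, these forms stay bounded as $T\to0$ and converge to
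\[
q_0(f)=\la f,\sgn(\hf_0)f\ra+\frac\pi3\Bigl|\int u(r)\sin r\dd r\Bigr|^2 .
\]
We make the first term negative on a ball and cancel the second with thin distant shells.

\emph{Step 1: Reduction to $T=0$ and hard walls.} It suffices to find a set $\Omega$, consisting of a ball and finitely many separate concentric shells, and a bounded radial $U$ with the following property: the form of $|\hf_0|-U$ on the even functions in $H_0^1(\Omega)$ has a simple ground state $f$, and $q_0(f)<0$.

Indeed, $\|K_T(\hf_0)-|\hf_0|\|\le2T$, so the same then holds with $K_T$ and $q_T$ for some small $T$. Add a constant to $U$ to make the ground state energy zero. Let $V_n$ equal $U$ on $\Omega$, $-n$ on the rest of $\{|x|<n\}$, and zero elsewhere. Testing with $f$ shows that there is $T_n\ge T$ for which zero is the lowest even eigenvalue of $K_{T_n}(\hf_0)-V_n$. Normalized eigenfunctions $\alpha_n$ are bounded in $H^1$, and any weak limit $\alpha$ lies in $H^1_0(\Omega)$. Along a subsequence,
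\[
0\ge\la\alpha_n,(K_{T_n}-K_T)(\hf_0)\alpha_n\ra+\la\alpha,(K_T(\hf_0)-U)\alpha\ra+2T\|\alpha_n-\alpha\|^2+o(1).
\]
All three terms are nonnegative. Hence $\dist(\alpha_n,\C f)\to0$ and $T_n\to T$. For large $n$ the eigenvalue is therefore simple, and $q_{T_n}(\alpha_n)<0$.

\emph{Step 2: The ball.} In momentum space, $|p^2-\mu|+x^2$ is a Schr\"odinger operator with a simple radial ground state. Its energy is Lipschitz in $\mu$. It tends to infinity with $\mu$, because the well around $|p|=\sqrt\mu$ becomes arbitrarily narrow. Its derivative $-\la\sgn(p^2-\mu)\ra$ is thus positive for some $\mu>0$. We dilate to $\mu=1$, restrict to a large ball, and add a constant. This gives a bounded radial $U_0$ on the ball for which $|\hf_0|-U_0$ has a simple ground state $f_0$ of energy zero, with $\la f_0,\sgn(\hf_0)f_0\ra<0$. If $\int u_0\sin r\dd r=0$ we are done. Otherwise we normalize this integral to $1$.

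\emph{Step 3: Comparison of the even sectors.} We have $|\hf_0|=p^2-1+2(1-p^2)_+$. Put $j(s)=s^{-1}\sin s$ and
\[
m(s)=-\frac4\pi\frac{j'(s)}s=-\frac4\pi\frac{\cos s}{s^2}+O(s^{-3}).
\]
The kernel of $2(1-p^2)_+$ at distance $s$ is $-m'(s)/(2\pi s)=O(s^{-3})$. By the Funk--Hecke formula, its kernel in the sector $\ell$ is
\[
k_\ell(r,r')=-\int_{|r-r'|}^{r+r'}m'(s)P_\ell(z)\dd s,\qquad z=\frac{r^2+r'^2-s^2}{2rr'},
\]
where $P_\ell$ is the Legendre polynomial. Thus $k_0=m(r-r')-m(r+r')$. For even $\ell\ge2$ we have $P_\ell(\pm1)=1$, and two integrations by parts give
\[
|k_\ell-k_0|=\frac4{\pi rr'}\Bigl|\int_{|r-r'|}^{r+r'}j'(s)P_\ell'(z)\dd s\Bigr|\le\frac{C_2\,\ell(\ell+1)}{rr'(1+|r-r'|)} .
\]
Here we used $\|P_\ell'\|_\infty+\int_{-1}^1|P_\ell''|\le C\ell^2$. This follows from the classical bound $|P_\ell''(\cos\theta)|\le C\min\{\ell^4,\ell^{3/2}\theta^{-5/2}\}$ for $0<\theta\le\pi/2$ \cite[Section 7.32]{Szego}.

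Fix $a<1/(4C_2)$. Consider functions $u$ supported in a fixed number of intervals of length $2a$ that are sufficiently far apart. By Schur's test, the form of $|\hf_0|$ in the sector $\ell$ exceeds that in the sector $0$ by at least
\begin{equation}\label{eq:cent}
\tfrac12\ell(\ell+1)\|u/r\|^2 .
\end{equation}

\emph{Step 4: The shells.} For small $a$, the Dirichlet operator $w\mapsto-w''-w+m*w$ on $(-a,a)$ has a simple ground state $w$, with energy $E_a$. It is even and close to a multiple of $\cos(\pi r/2a)$, so we can normalize $\int w\cos r\dd r=1$. Given $N$ and $\delta>0$, let
\[
(x_j,\vartheta_j,\rho_j)=\begin{cases}(0,\ \pi/2,\ 1),&j=0,\\(1+j\delta,\ \pi/6,\ 2/N),&1\le j\le N,\\(2+j\delta,\ -\pi/6,\ 4/N),&N<j\le2N.\end{cases}
\]
For $j\ge1$ and large $R$, choose $R_j=Rx_j+O(1)$ congruent to $\vartheta_j$ modulo $2\pi$. Take the shells $|r-R_j|<a$ and put $u_j=\rho_jw(\cdot-R_j)$. Then $u=\sum_{j\ge0}u_j$ satisfies
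\[
\int u\sin r\dd r=\sum_j\rho_j\sin\vartheta_j=0,\qquad\|u-u_0\|^2=\frac{20}N\|w\|^2 .
\]
We fix $N$ so large that $q_0(u)\le-c$, uniformly in $\delta$ and large $R$.

Let $U$ equal $U_0+R^{-2}d_0$ on the ball and $E_a+R^{-2}d_j$ on the $j$th shell. In the sector $\ell=0$, and after translating the shells, $|\hf_0|-U$ is a perturbation of norm $O(R^{-2})$ of a fixed nonnegative direct sum, whose kernel is spanned by the $u_j$. For $i\ne j$ we have $\la u_i,k_0u_j\ra=-\frac4\pi R^{-2}(c_{ij}+o(1))$, where
\[
c_{ij}=\rho_i\rho_j\Bigl(\frac{\cos(\vartheta_i-\vartheta_j)}{(x_i-x_j)^2}-\frac{\cos(\vartheta_i+\vartheta_j)}{(x_i+x_j)^2}\Bigr).
\]
We choose the constants $d_j$ so that the form of the perturbation on $\sum_jz_ju_j$ is
\begin{equation}\label{eq:graph}
\frac4{\pi R^2}\Bigl(\sum_{i<j}c_{ij}|z_i-z_j|^2+o(1)|z|^2\Bigr).
\end{equation}
As $\delta\to0$, the $c_{ij}$ within each of the two groups of shells tend to $+\infty$, and the others converge. On vectors with constant values $z'$ and $z''$ on the groups, the sum tends to
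\[
2|z_0-z'|^2-|z_0-z''|^2+\tfrac{28}9|z'-z''|^2,
\]
which is positive unless $z_0=z'=z''$. We can therefore fix $\delta$ so that the sum in \eqref{eq:graph} is positive for all nonconstant $z$. By first order perturbation theory, the lowest eigenvalue $\lambda$ in the sector $\ell=0$ is simple for large $R$, it is $o(R^{-2})$, and its eigenfunction is $u+o(1)$. The support in $r$ has fixed length, so $q_0$ is negative on this eigenfunction.

Finally, let $v$ lie in an even sector $\ell\ge2$, with parts $v_0$ in the ball and $v_1$ in the shells. The shells have volume $O(R^2)$, so their coupling to the ball has Hilbert--Schmidt norm $O(R^{-2})$. The spectral gap on the ball and \eqref{eq:cent} give, uniformly in $\ell$,
\[
\la v,(|\hf_0|-U-\lambda)v\ra\ge c\|v_0\|^2+cR^{-2}\|v_1\|^2-CR^{-2}\|v_0\|\|v_1\| .
\]
For large $R$ this is positive unless $v=0$. Hence $\lambda$ is the simple lowest eigenvalue on even functions, as Step 1 requires.
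\end{proof}

\end{document}
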